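\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rs}{\rho^{*}}
\newcommand{\1}{\mathbf{1}}
\title{Identifying the Random Utility Model\\ from Adaptively Assigned Menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a platform tailors menus to its users, choice frequencies mix preferences with selection. Wang (2026) bounds the counterfactual choice probabilities in this setting and asks whether the platform's learning can itself identify them. I show that it can, and that it reveals more than the choice frequencies of a randomized trial. Suppose that an unknown finite-memory recommender starts with no information about its users and then responds to their choices. For a generic recommender, aggregate menu and choice frequencies from one market, over a finite window of dates, identify the entire distribution of preferences and the menus assigned to each preference type. No support restriction, instrument, covariate, or individual history is needed. The result covers all finite mixtures of stochastic choice rules, so individual rationality becomes testable. For a platform that starts with private information and responds to the last choice, I derive the sharp identified set and a necessary and sufficient condition for it to be generically a point. One change of algorithm generically removes the need for this condition.

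Keywords: random utility model, identification, endogenous menus, recommender systems.
\end{abstract}

\section{Introduction}\label{sec:intro}

A recommender watches what a decision maker (DM) chooses and adjusts the next menu accordingly. In this paper, I ask what aggregate data from such a process reveal about preferences. I show that they generically reveal which preference types are present, how large each type is, and how each is steered. I then characterize what remains identified when the platform already holds private information about its users.

Wang (2026) studies the Random Utility Model (RUM) when menus are correlated with preferences. The estimand there is the counterfactual choice probability $\rs(a\mid A)$, the frequency of $a$ if everyone had to choose from $A$. One cross-section bounds $\rs$ and can never reject rationality. Several markets point identify $\rs$ under a restriction called outcome-based steering. However, if every preference order is present, that restriction forces menus to be exogenous (Theorem~\ref{thm:collapse} below). Point identification with endogenous menus and unrestricted preferences therefore needs another source of variation. Wang's paper ends by asking whether the platform's learning can supply it.

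There is also an older obstacle. Even if $\rs$ were known on every menu, it would not determine the distribution of preferences once there are four alternatives (Fishburn, 1998). The following example shows how learning overcomes both problems.

\begin{example}\label{ex:main}
Each day a streaming service shows a subscriber either two films, $A=\{a_1,a_2\}$, or two series, $B=\{b_1,b_2\}$. Type $ij$ chooses $a_i$ from $A$ and $b_j$ from $B$. Types $11,12,21,22$ have shares $0.10,\,0.35,\,0.40,\,0.15$. Everyone sees $A$ on day $0$. After a choice of $a_1,a_2,b_1,b_2$, the service switches to the other menu with probability $0.1,\,0.3,\,0.1,\,0.6$, respectively.

The analyst knows none of these numbers and sees only the daily frequency $d_t$ of each menu--choice pair:
\begin{equation}\label{eq:example}
\begin{aligned}
d_t(A,a_1)&=0.35+0.05\,(0.8)^t+0.05\,(0.3)^t,\\
d_t(A,a_2)&=0.20+0.30\,(0.6)^t+0.05\,(0.1)^t,\\
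d_t(B,b_1)&=0.35-0.05\,(0.8)^t-0.30\,(0.6)^t,\\
d_t(B,b_2)&=0.10-0.05\,(0.3)^t-0.05\,(0.1)^t.
\end{aligned}
\end{equation}
\end{example}

Selection is substantial here. Half of the population prefers $b_1$ to $b_2$, yet the share of $b_1$ among those shown $B$ tends to $7/9$. A randomized controlled trial (RCT) would correct this bias, but its choice frequencies would place the share of type $11$ anywhere in $[0,0.45]$.

The time path says more. The rate $0.8$ appears only with $a_1$ and $b_1$, so it belongs to a type that makes these two choices. The other rates announce the other types in the same way. Each type has its own rate because the recommender reacts differently to each. Appendix~\ref{app:example} goes on to recover all four shares.

My first main contribution is to show that this is the general case (Theorems~\ref{thm:main} and~\ref{thm:generic}). The recommender may have any finite number of hidden states. The analyst does not know the algorithm, the number of types, or how the types choose. The platform starts uninformed, and after the first choice it may show a menu that it does not show to newcomers. Under a regularity condition, any sufficiently long window of aggregate data then identifies the population and its steering. The window may begin long after assignment has become endogenous. I prove that regularity holds for almost every recommender. It also holds for any given recurrent and responsive algorithm, at almost all learning rates.

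Identification here means uniqueness against two classes of rival explanations. The first consists of all rivals no larger than the true model. The second consists of rivals of any size whose adjustment rates are distinct and nondegenerate, which is itself a generic property. In particular, a RUM with full support on all $n!$ orders is distinguished from every other RUM facing any recommender with no more memory than the true one.

My second main contribution allows the platform to begin with arbitrary private information. For recommenders that respond to the last choice, the sharp identified set is an explicit polytope (Theorem~\ref{thm:sharp}). A counting condition determines exactly which counterfactuals are generically point identified (Theorem~\ref{thm:count}). If the platform changes its algorithm once, all of them are (Corollary~\ref{cor:change}). The same counting condition decides when variation across markets identifies an arbitrary common steering rule (Theorem~\ref{thm:markets}). With unrestricted preferences over four or more alternatives it fails, even when all menus occur, and then no number of markets suffices.

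\section{Literature Review}

The closest paper is Wang (2026), from which I take the estimand, the form of the data, and the question. Tomlinson, Ugander, and Benson (2021) also show that confounded menus can produce arbitrary choice probabilities, and they correct for confounding with covariates or structured models of assignment. Manski (2007) bounds counterfactual choices under exogenous menus. Barseghyan, Coughlin, Molinari, and Teitelbaum (2021) and Epstein and Patel (2024) obtain partial identification when menus are unobserved and may be correlated with types.

A second literature asks when $\rs$ determines the distribution of preferences. Apesteguia, Ballester, and Lu (2017) obtain uniqueness from single crossing. Turansick (2022) and Caradonna and Turansick (2026) characterize uniqueness and the identified sets. Chambers and Turansick (2025) prove that an identifying support restriction retains at most $(n-2)2^{n-1}+2$ of the $n!$ orders. These results concern exogenous menus. I show that under adaptive assignment all $n!$ orders can be retained, although the data remain aggregate frequencies.

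Latent types can also be recovered by linking several choices of the same person. This is the approach of Allman, Matias, and Rhodes (2009), Kasahara and Shimotsu (2009), Dardanoni, Manzini, Mariotti, Petri, and Tyson (2023), and Aguiar and Kashaev (2025). In Frick, Iijima, and Strzalecki (2019), choices determine later menus and the analyst observes histories. My analyst never links two choices. Kops, Manzini, Mariotti, and Pasichnichenko (2026) connect identification from aggregate shares to matchings between types and alternatives. The counting condition in Section~\ref{sec:warm} strengthens the matching condition by requiring a surplus.

Several tools are borrowed. Recovering a sum of exponentials from finitely many values is the method of Prony (1795). Robinson (1978), Granger (1980), Lewbel (1994), and Pesaran and Chudik (2014) relate aggregate dynamics to the distribution of individual autoregressive roots. Lee, Judge, and Zellner (1970) estimate a Markov chain from aggregate shares. The additional work here is to show that a common algorithm gives different types different roots, to assign the roots to choice rules, and to separate population shares from the unknown algorithm. The irreducibility argument in Theorem~\ref{thm:generic} adapts a classical idea on determinants with indeterminate entries (see Schneider, 1977). Lemma~\ref{lem:crapo} is a form of Crapo's (1985) theorem on the circuits of generic vectors; see also Athanasiadis (1999) and, for the same count in coding theory, Dau, Song, and Yuen (2014). The use of known zeros in Theorem~\ref{thm:markets}(i) follows the rank conditions discussed by Koopmans and Reiers{\o}l (1950).

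\section{Framework}\label{sec:frame}

There are $n$ alternatives, forming a set $X$, and $\cL$ is the set of strict orders over them. The platform uses a collection $\cD$ of $J\ge2$ nonempty menus. A \emph{cell} is a pair $(A,a)$ with $a\in A\in\cD$, and $\cG$ is the set of cells.

A \emph{type} $\sigma$ specifies a distribution $\sigma(\cdot\mid A)\in\Delta(A)$ for each $A\in\cD$. It is \emph{deterministic} if all these distributions are degenerate. It is \emph{rational} if $\sigma(a\mid A)=\1\{a=\max(A,\succ)\}$ for some $\succ\,\in\cL$. A \emph{population} is a distribution $\nu$ over types with finite support $\cS$. Its counterfactual choice probabilities are
\[
\rs(a\mid A)=\sum_{\sigma\in\cS}\nu(\sigma)\,\sigma(a\mid A).
\]
A RUM is a population of rational types. If $\cD$ contains all two-element menus, different orders are different types. A RUM is then an element of $\Delta(\cL)$ and determines $\rs$ on menus outside $\cD$ as well.

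A \emph{recommender} consists of a finite set $Z$ of memory states, a display rule $\phi(\cdot\mid z)\in\Delta(\cD)$, and an updating rule $K(\cdot\mid z,A,a)\in\Delta(Z)$. It keeps one state for each DM. At each date $t=0,1,\dots$, a DM in state $z$ is shown $A$ with probability $\phi(A\mid z)$. She chooses $a$ with probability $\sigma(a\mid A)$, and her next state is drawn from $K(\cdot\mid z,A,a)$. These probabilities do not otherwise depend on the past, and types do not change. The state of type $\sigma$ thus follows a Markov chain with transition matrix
\[
P_\sigma(z,z')=\sum_{(A,a)\in\cG}\phi(A\mid z)\,\sigma(a\mid A)\,K(z'\mid z,A,a).
\]
Let the row vector $\alpha_\sigma\in\Delta(Z)$ be its initial distribution. Dependence of $\alpha_\sigma$ on $\sigma$ represents the platform's prior information. I call $\cM=(\nu,(\alpha_\sigma),Z,\phi,K)$ a \emph{structure}.

Write $\phi_A$ for the column vector $\phi(A\mid\cdot)$. The \emph{steering probabilities} and the data are
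\begin{equation}\label{eq:data}
\pi_t(A\mid\sigma)=\alpha_\sigma P_\sigma^t\phi_A,
\qquad
d_t(A,a)=\sum_{\sigma\in\cS}\nu(\sigma)\,\pi_t(A\mid\sigma)\,\sigma(a\mid A).
\end{equation}
The menu frequency is $\mu_t(A)=\sum_{a\in A}d_t(A,a)$. The analyst observes $d_t$ at consecutive dates and knows no component of $\cM$. Exogenous assignment is the case in which $\pi_t$ does not depend on $\sigma$. Then $d_t(A,a)=\mu_t(A)\rs(a\mid A)$, so the data depend on $\nu$ only through $\rs$.

\section{Identification}\label{sec:id}

I first explain why the existing point identification result does not reach unrestricted preferences. I then split the time series into the contributions of the types, recover their shares, and show that the required condition is generic. Primes mark the objects of a rival structure $\cM'$. ``Almost every'' refers to Lebesgue measure, and I repeatedly use the fact that a nonzero polynomial vanishes only on a null set.

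\subsection{Outcome-Based Steering Requires Missing Preferences}

Under outcome-based steering (Wang, 2026, Assumption~2), each order $\succ$ that is present in some market receives menu $A$ with probability $\gamma(A,\max(A,\succ))$, for some function $\gamma$ on $\cG$.

\begin{theorem}[Collapse to exogeneity]\label{thm:collapse}
If steering is outcome-based and every order is present, then $\gamma(A,a)$ does not depend on $a$. Menus are therefore independent of preferences.
\end{theorem}

\begin{proof}
Put $\gamma(A,\cdot)=0$ for $A\notin\cD$. Every order satisfies $\sum_A\gamma(A,\max(A,\succ))=1$. Fix distinct $a,b\in B\subseteq X$. Take an order that lists $X\setminus B$, then $a$, then $b$, then the rest of $B$. Exchanging $a$ and $b$ changes the choice from $A$ exactly when $\{a,b\}\subseteq A\subseteq B$. Subtracting the equations of these two orders gives
\[
\sum_{A:\,\{a,b\}\subseteq A\subseteq B}\big(\gamma(A,a)-\gamma(A,b)\big)=0 .
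\]
Induction on $|B|$ yields $\gamma(B,a)=\gamma(B,b)$.
\end{proof}

This is the dual form of the known fact that rational choice rules span all stochastic choice rules (see Chambers and Turansick, 2025).

\subsection{Separating the Types}

Let $Z_\sigma$ be the set of states that type $\sigma$ visits with positive probability, and from now on restrict $P_\sigma$ to $Z_\sigma$. The \emph{roots} of $\sigma$ are the $|Z_\sigma|-1$ complex zeros of $\det(\lambda I-P_\sigma)/(\lambda-1)$, counted with multiplicity. Denote them by $\Lambda_\sigma$. The \emph{size} of a structure is its total number of roots,
\[
q=\sum_{\sigma\in\cS}\big(|Z_\sigma|-1\big)\le|\cS|\,(|Z|-1).
\]

\begin{definition}[Separated and regular structures]\label{def:regular}
A structure is \emph{separated} if its $q$ roots are distinct and none equals $0$ or $1$. Each $P_\sigma$ is then diagonalizable, so
\begin{equation}\label{eq:modes}
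\pi_t(\cdot\mid\sigma)=s_\sigma+\sum_{\lambda\in\Lambda_\sigma}\lambda^t u_\lambda,\qquad t\ge0,
\end{equation}
for unique vectors $s_\sigma,u_\lambda\in\mathbb{C}^{\cD}$. A separated structure is \emph{regular} if every type has a root and $u_\lambda(A)\ne0$ for every root $\lambda$ and menu $A$.
\end{definition}

Regularity says that types adjust at different rates and that each rate is visible in each menu. It does not depend on the shares of the types in $\cS$, and it survives the removal of types. In a separated structure, define the \emph{transient} of type $\sigma$ by
\[
y_t(\sigma)=\nu(\sigma)\big(\pi_t(\cdot\mid\sigma)-s_\sigma\big),
\]
with $y_t(\sigma)=0$ for $\sigma\notin\cS$.

\begin{lemma}[Unmixing]\label{lem:unmix}
Let $\cM$ be regular with size $q$. Let $\cM'$ have size $q'$, and suppose that $\cM'$ is separated or $q'\le q$. Suppose that $d_{t_0+j}=d'_{t_0'+j}$ for $j=0,\dots,q+q'$. Then:
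\begin{enumerate}
\item[(i)] $\cM'$ is separated, and $d_{t_0+j}=d'_{t_0'+j}$ for every integer $j\ge-\min\{t_0,t_0'\}$;
\item[(ii)] if $t_0=t_0'$, then $\cS\subseteq\cS'$ and $y_t(\sigma)=y'_t(\sigma)$ for every type $\sigma$ and every $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{For (i).} Let $p$ and $p'$ be the monic polynomials whose zeros are the roots of $\cM$ and $\cM'$. Let $E$ be the forward shift on sequences. By \eqref{eq:data} and the Cayley--Hamilton theorem, $(E-1)p(E)$ annihilates $(d_t)$ and $(E-1)p'(E)$ annihilates $(d'_t)$. Hence $d_{t_0+j}-d'_{t_0'+j}$ satisfies a monic linear recurrence of order $q+q'+1$. Its first $q+q'+1$ terms vanish, so it vanishes for all $j\ge0$.

By \eqref{eq:modes}, $d_t=w_1+\sum_\lambda\lambda^tw_\lambda$, where $w_1$ is constant and
\begin{equation}\label{eq:w}
w_\lambda(A,a)=\nu(\sigma)\,u_\lambda(A)\,\sigma(a\mid A)\qquad\text{for }\lambda\in\Lambda_\sigma .
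\end{equation}
Regularity gives $w_\lambda\neq0$ for every root. Applying $(E-1)p'(E)$ yields
\[
\sum_\lambda(\lambda-1)\,p'(\lambda)\,\lambda^{t_0+j}w_\lambda=0\qquad\text{for all }j\ge0 .
\]
Geometric sequences with distinct ratios are linearly independent, so $p'(\lambda)=0$ at all $q$ roots of $\cM$. If $q'\le q$, this forces $p'=p$. Thus $\cM'$ is separated in either case, and $d'_t$ has an expansion of the same form. Set a coefficient to zero when its ratio does not occur in the expansion. Linear independence gives $\lambda^{t_0}w_\lambda=\lambda^{t_0'}w'_\lambda$ for all $\lambda\ne0$. Multiplying by $\lambda^j$ and summing proves (i).

\emph{For (ii).} Now $w_\lambda=w'_\lambda$. A root $\lambda\in\Lambda_\sigma$ belongs to exactly one type $\sigma'\in\cS'$, and
\[
\nu(\sigma)\,u_\lambda(A)\,\sigma(a\mid A)=\nu'(\sigma')\,u'_\lambda(A)\,\sigma'(a\mid A)\qquad\text{for all }(A,a)\in\cG .
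\]
Summing over $a\in A$ gives $\nu(\sigma)u_\lambda(A)=\nu'(\sigma')u'_\lambda(A)$. This number is nonzero, and dividing by it gives $\sigma=\sigma'$. Every type in $\cS$ has a root, so $\cS\subseteq\cS'$. Finally, if $\lambda$ is a root of $\cM'$ but not of $\cM$, then $w'_\lambda=0$, and summing over $a$ gives $u'_\lambda=0$. The transients therefore agree term by term.
\end{proof}

\subsection{Point Identification after a Cold Start}

The transient of a type is the product of its share and the platform's response to it. Lemma~\ref{lem:unmix} does not yet distinguish a large type that is steered weakly from a small type that is steered strongly. Two assumptions about the launch settle this.

\begin{assumption}[Cold start]\label{ass:cold}
All types have the same initial distribution $\alpha$.
\end{assumption}

\begin{assumption}[Personalization]\label{ass:pers}
At date $1$, every type in $\cS$ has positive probability of seeing a menu outside $\cD_0=\{A:\mu_0(A)>0\}$.
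\end{assumption}

Both hold if all newcomers start in one state with a default menu and may be moved to another menu after their first choice. Date $0$ need not be observed.\footnote{If instead $\cD_0=\cD$, the launch is an RCT. Lemma~\ref{lem:unmix}(i) recovers $d_0$ from the later window, and hence $\rs$ on $\cD$, without Assumption~\ref{ass:pers}.} Say that a structure has a \emph{default launch} if all DMs see the same menu at date $0$ and at no other date.

\begin{theorem}[Point identification from learning]\label{thm:main}
Let $\cM$ be a regular structure of size $q$ satisfying Assumptions~\ref{ass:cold} and~\ref{ass:pers}. Let $\cM'$ be a structure of size $q'$ satisfying Assumption~\ref{ass:cold}, and suppose that $\cM'$ is separated or $q'\le q$.
\begin{enumerate}
\item[(i)] If $d_t=d'_t$ at $q+q'+1$ consecutive dates, then $\nu'=\nu$, and $\pi'_t(\cdot\mid\sigma)=\pi_t(\cdot\mid\sigma)$ for all $\sigma\in\cS$ and $t\ge0$. In particular, the two structures have the same $\rs$.
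\item[(ii)] If both have a default launch, the launch date need not be known: $d_{t_0+j}=d'_{t_0'+j}$ for $j=0,\dots,q+q'$ implies $t_0=t_0'$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{For (i).} By Lemma~\ref{lem:unmix}, $d_0=d'_0$, $\cS\subseteq\cS'$, and the transients agree. The two structures thus share $\mu_0$ and $\cD_0$. Under a cold start, $\pi_0(\cdot\mid\sigma)=\mu_0$ for every type, so $d_0=d_0'$ implies
\begin{equation}\label{eq:launch}
\sum_{\sigma\in\cS'}\big(\nu'(\sigma)-\nu(\sigma)\big)\,\sigma(a\mid A)=0\qquad\text{for all }a\in A\in\cD_0 .
\end{equation}

For any type $\sigma$, whether or not it is in $\cS$, let $f(\sigma)\ge0$ be the probability that the recommender of $\cM$ would show it a menu outside $\cD_0$ at date $1$:
\[
f(\sigma)=\sum_{A\in\cD_0}\sum_{a\in A}\sigma(a\mid A)\sum_{z,z'\in Z}\alpha(z)\,\phi(A\mid z)\,K(z'\mid z,A,a)\,\phi(\cD\setminus\cD_0\mid z').
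\]
Define $f'$ in the same way from $\cM'$. Both functions are linear in the numbers $\sigma(a\mid A)$ with $A\in\cD_0$. Hence \eqref{eq:launch} gives
\begin{equation}\label{eq:orth}
\sum_{\sigma\in\cS'}\big(\nu'(\sigma)-\nu(\sigma)\big)\big(f(\sigma)-f'(\sigma)\big)=0 .
\end{equation}

No one sees a menu outside $\cD_0$ at date $0$. Therefore $\nu(\sigma)f(\sigma)$ is the sum of the coordinates of $y_1(\sigma)-y_0(\sigma)$ outside $\cD_0$, and likewise in $\cM'$. Since the transients agree, $\nu(\sigma)f(\sigma)=\nu'(\sigma)f'(\sigma)$ for all $\sigma\in\cS'$. Substituting for $f'$ in \eqref{eq:orth} yields
\[
\sum_{\sigma\in\cS'}f(\sigma)\,\frac{\big(\nu'(\sigma)-\nu(\sigma)\big)^2}{\nu'(\sigma)}=0 .
\]
Every term is nonnegative, and $f>0$ on $\cS$ by Assumption~\ref{ass:pers}. Thus $\nu'=\nu$ on $\cS$, which leaves no mass for other types. The steering probabilities agree because $\pi_t(\cdot\mid\sigma)=\mu_0+(y_t(\sigma)-y_0(\sigma))/\nu(\sigma)$.

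\emph{For (ii).} If $t_0<t_0'$, Lemma~\ref{lem:unmix}(i) with $j=-t_0$ gives $d_0=d'_{t_0'-t_0}$. All DMs in $\cM'$ would then see the same menu at a positive date, a contradiction. The case $t_0>t_0'$ is symmetric.
\end{proof}

Like a rank condition, regularity can be checked. Suppose that the analyst maintains Assumption~\ref{ass:pers} and bounds the size by $q$. If the data contain $q$ distinct geometric rates other than $0$ and $1$, each present in every $\mu_t(A)$, then these rates are all the roots and the structure is regular.

\subsection{Almost Every Recommender Is Regular}

All types face one algorithm, so their transition matrices are closely related, and there may be far more types than the algorithm has parameters. It remains to show that their roots are nevertheless distinct. Since practical algorithms rule out most transitions, I prove this without adding any new transition between distinct states.

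Let $\delta_z$ be the point mass at $z$. For \emph{learning rates} $\theta\in(0,1)^{Z\times\cG}$, define
\begin{equation}\label{eq:rates}
K^\theta(\cdot\mid z,A,a)=\big(1-\theta(z,A,a)\big)\,\delta_z+\theta(z,A,a)\,K(\cdot\mid z,A,a).
\end{equation}
The recommender now performs its update with probability $\theta(z,A,a)$ and otherwise keeps its state. This changes neither the sets $Z_\sigma$ nor the validity of Assumptions~\ref{ass:cold} and~\ref{ass:pers}.

\begin{theorem}[Generic regularity]\label{thm:generic}
Fix a population, initial distributions, a state set, and a display rule.
\begin{enumerate}
\item[(i)] Let $K$ be any updating rule such that, for every $\sigma\in\cS$,
\begin{enumerate}
\item[(a)] $P_\sigma$ is irreducible on $Z_\sigma$;
\item[(b)] no $\phi_A$ is constant on $Z_\sigma$;
\item[(c)] $K(z\mid z,A,a)<1$ for all $z\in Z_\sigma$ and $(A,a)\in\cG$.
\end{enumerate}
Then the structure with updating rule $K^\theta$ is regular for all $\theta$ outside the zero set of a nonzero polynomial.
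\item[(ii)] If no $\phi_A$ is constant on $Z$, the structure is regular for almost every $K$.
\end{enumerate}
\end{theorem}

Condition (a) is recurrence: what the recommender learns, it can unlearn. After a cold start, any positive probability of resetting the state to $\alpha$ ensures it. Conditions (b) and (c) are responsiveness: the state matters for each menu, and each observation can move the state.

\begin{proof}
\emph{For (i).} Fix $\sigma$ and let $k=|Z_\sigma|$, which is at least $2$ by (b). Write its transition matrix under $K^\theta$ as $I+Q_\sigma(\theta)$. The entries of $Q_\sigma$ are linear in $\theta$, and its rows sum to zero. Hence
\[
\chi_\sigma(\xi,\theta)=\det\big(\xi I-Q_\sigma(\theta)\big)/\xi
\]
is a homogeneous polynomial of degree $k-1$, monic in $\xi$. The roots of $\sigma$ are the numbers $1+\xi$ with $\chi_\sigma(\xi,\theta)=0$.

\emph{Step 1: $\chi_\sigma$ is irreducible in $\R[\xi,\theta]$.} Substitute $\xi=0$ and $\theta(z,A,a)=\tau_z$. Then $Q_\sigma=\operatorname{diag}(\tau)(P_\sigma-I)$, and $\chi_\sigma$ becomes
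\[
h(\tau)=\sum_{z\in Z_\sigma}m_z\prod_{z'\in Z_\sigma\setminus\{z\}}\tau_{z'},
\]
where $m_z$ is the principal minor of $I-P_\sigma$ that omits $z$. By (a), deleting row and column $z$ from $P_\sigma$ leaves a matrix with spectral radius below one, so $m_z>0$.

Factors of a homogeneous polynomial are homogeneous, and $h\neq0$. A nontrivial factorization of $\chi_\sigma$ would therefore split $h$ into two homogeneous factors of positive degree. Since $h$ has degree one in each variable, the factors use disjoint sets of variables and have degree one in each variable they use. Their total degrees sum to $k-1$, and they use at most $k$ variables. So one factor has degree equal to its number of variables and is a monomial. Then some $\tau_z$ divides $h$, contradicting $m_z>0$.

For $F\in\R[\xi,\theta]$, let $\operatorname{Res}(\chi_\sigma,F)$ be the resultant in $\xi$, that is, the product of the values of $F$ at the zeros of $\chi_\sigma$. It is a polynomial in $\theta$. By Step 1 and Gauss's lemma, it vanishes identically only if $\chi_\sigma$ divides $F$. The next two steps express regularity through finitely many such resultants and rule out divisibility for each.

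\emph{Step 2: separation.} The structure is separated exactly when each $\chi_\sigma$ has no zero in common with $\xi$, with $\xi+1$, with $\partial\chi_\sigma/\partial\xi$, or with $\chi_{\sigma'}$ for $\sigma'\ne\sigma$. Now $\chi_\sigma$ does not divide $\xi$, because $h\ne0$. It does not divide $\xi+1$, because it is homogeneous. It does not divide its derivative, which is nonzero and of lower degree.

If $\chi_\sigma$ divided $\chi_{\sigma'}$, the two would be equal, since both are monic and irreducible. The matrices $Q_\sigma$ and $Q_{\sigma'}$ would then have the same trace. But
\[
-\operatorname{tr}Q_\sigma(\theta)=\sum_{z\in Z_\sigma}\sum_{(A,a)\in\cG}\theta(z,A,a)\,\phi(A\mid z)\,\sigma(a\mid A)\,\big(1-K(z\mid z,A,a)\big).
\]
Choose a cell with $\sigma(a\mid A)>\sigma'(a\mid A)$, and use (b) to choose $z\in Z_\sigma$ with $\phi(A\mid z)>0$. By (c), the coefficient of $\theta(z,A,a)$ in this expression is strictly larger for $\sigma$ than for $\sigma'$, whether or not $z\in Z_{\sigma'}$. The traces therefore differ.

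\emph{Step 3: visibility.} Put $F_A=\alpha_\sigma\operatorname{adj}(\xi I-Q_\sigma)\,\phi_A$. For large $|\xi|$,
\begin{equation}\label{eq:gf}
\sum_{t\ge0}\frac{\pi_t(A\mid\sigma)}{(1+\xi)^{t+1}}=\alpha_\sigma(\xi I-Q_\sigma)^{-1}\phi_A=\frac{F_A}{\xi\,\chi_\sigma}.
\end{equation}
In a separated structure, $u_\lambda(A)$ is the residue of this function at $\xi=\lambda-1$. These residues are all nonzero exactly when $\operatorname{Res}(\chi_\sigma,F_A)\ne0$.

Suppose that $\chi_\sigma$ divides $F_A$. Since $F_A$ has degree at most $k-1$ in $\xi$, the right side of \eqref{eq:gf} is $c(\theta)/\xi$. Thus $\pi_t(A\mid\sigma)$ is constant in $t$, for every $\theta$. Averaging over time shows that the mean of $\phi_A$ under the stationary distribution equals $\alpha_\sigma\phi_A$, for every $\theta$.

Let $r$ be the stationary distribution of $P_\sigma$, which is strictly positive by (a). When $\theta(z,A,a)=\tau_z$, the stationary distribution is proportional to $r(z)/\tau_z$. As $\tau$ varies, this runs through all strictly positive distributions on $Z_\sigma$. Hence $\phi_A$ is constant on $Z_\sigma$, contradicting (b).

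The product of the resultants in Steps 2 and 3, over all types and menus, is therefore a nonzero polynomial in $\theta$. The structure is regular wherever it does not vanish.

\emph{For (ii).} Almost every $K$ is strictly positive. For such $K$ we have $Z_\sigma=Z$, and (a)--(c) hold. On the set of strictly positive rules, regularity is the nonvanishing of the same product of resultants, now a polynomial in $K$. Since $K^\theta$ is again strictly positive, (i) shows that this polynomial is not identically zero there.
\end{proof}

For RUM, the two theorems combine as follows.

\begin{corollary}[Identification and testability of RUM]\label{cor:rum}
Let $\cD$ contain all two-element menus. Fix $N$ states, a display rule with no constant $\phi_A$, and a cold start with $\cD_0\ne\cD$. For almost every $K$, all of the following hold.
\begin{enumerate}
\item[(i)] For every $\nu\in\Delta(\cL)$, no separated cold-start structure with another population generates the same data.
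\item[(ii)] If $\nu\in\Delta(\cL)$ has full support, any $2\,n!\,(N-1)+1$ consecutive dates distinguish it from every other RUM facing any cold-start recommender with at most $N$ states, separated or not.
\item[(iii)] The data of a population of deterministic types can be generated by a separated cold-start structure with rational types if and only if every type in that population is rational.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:generic}(ii) to a population containing all deterministic types. For almost every $K$, every population of deterministic types is then regular. When $K$ is strictly positive, each type sees each menu with positive probability at date $1$, so Assumption~\ref{ass:pers} holds. Theorem~\ref{thm:main} now gives (i) and (iii). For (ii), note that $q=n!\,(N-1)\ge q'$.
\end{proof}

Part (iii) detects any positive mass of DMs with cyclic choices, even when the population's $\rs$ satisfies every Block--Marschak inequality.

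The factorial length of the window in (ii) cannot be avoided. Even for a known recommender, $T$ dates impose at most $T(|\cG|-1)$ linear restrictions on $\nu$. A full-support RUM is therefore unidentified unless $T\ge(n!-1)/(|\cG|-1)$, and $|\cG|\le n2^{n-1}$. Small models need short windows. With three types and three states, thirteen dates rule out all rivals that are no larger.

\section{Identification under Private Information}\label{sec:warm}

I now drop both assumptions about the launch. Date $0$ is simply the first date of the sample, and the menus at that date may depend on types in any way.

In this section types are deterministic, as they are in a RUM. A \emph{last-choice structure} has $Z=\cD$, displays the menu named by the state, and draws tomorrow's menu $B$ with probability $K(B\mid A,a)>0$. Example~\ref{ex:main} is of this kind. By Theorem~\ref{thm:generic}(ii), for any initial distributions, almost every $K$ makes such a structure regular.

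For a set $\cC$ of types, let $\cG(\cC)$ be the set of cells $(A,a)$ such that some member of $\cC$ chooses $a$ from $A$. A single type uses $J$ cells, denoted $\cG(\sigma)$. I regard $\R^{\cG(\cC)}$ as a coordinate subspace of $\R^{\cG}$, and write $W$ for the space of vectors in $\R^{\cD}$ whose coordinates sum to zero. The vector $s_\sigma$ in \eqref{eq:modes} is now the stationary distribution of $P_\sigma$. Put
\[
v_\sigma(A,a)=s_\sigma(A)\,\sigma(a\mid A),\qquad \bar d=\lim_{t\to\infty}d_t=\sum_{\sigma\in\cS}\nu(\sigma)\,v_\sigma .
\]

\subsection{The Sharp Identified Set}

Given a regular last-choice structure, let $\Theta$ be the set of populations of all regular last-choice structures that generate the same data. By Lemma~\ref{lem:unmix}, a finite window is enough to determine $\Theta$.

\begin{theorem}[Sharp identified set]\label{thm:sharp}
Among regular last-choice structures, the data identify $\cS$, the rule $K(\cdot\mid g)$ for all $g\in\cG(\cS)$, and $s_\sigma$ and $y_t(\sigma)$ for all $\sigma\in\cS$. Moreover,
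\[
\Theta=\Big\{\nu'\in\R^{\cS}:\ \sum_{\sigma\in\cS}\nu'(\sigma)\,v_\sigma=\bar d,\quad \nu'(\sigma)\,s_\sigma+y_0(\sigma)\ge0\ \text{ for all }\sigma\in\cS\Big\}.
\]
\end{theorem}

\begin{proof}
Let $\cM'$ be a regular last-choice structure with the same data. Lemma~\ref{lem:unmix}, applied in both directions, gives $\cS'=\cS$ and equal transients. Thus $y_{t+1}(\sigma)=y_t(\sigma)P_\sigma=y_t(\sigma)P'_\sigma$, and comparing coefficients gives $u_\lambda P_\sigma=\lambda u_\lambda=u_\lambda P'_\sigma$ for $\lambda\in\Lambda_\sigma$. These $J-1$ eigenvectors are linearly independent, and they lie in $W$ because $\lambda\ne1$. So they span $W$, and all rows of $P'_\sigma-P_\sigma$ are equal. In other words, $K'(\cdot\mid g)-K(\cdot\mid g)$ is the same vector for all $g\in\cG(\sigma)$.

Link two types if they share a cell, and let $\cC$ be a connected component of $\cS$. Then $K'-K$ equals a single vector $e$ on $\cG(\cC)$. Only types in $\cC$ use these cells, so for every menu $B$,
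\[
\sum_{b:\,(B,b)\in\cG(\cC)}d_1(B,b)=\sum_{g\in\cG(\cC)}d_0(g)\,K(B\mid g).
\]
The same equation holds with $K'$. Subtracting gives $\nu(\cC)\,e=0$, so $e=0$. Hence $K$ is identified on $\cG(\cS)$, and with it each $s_\sigma$. The population $\nu'$ satisfies the stated equation because $d'_t\to\bar d$. It satisfies the inequalities because $\nu'(\sigma)s_\sigma+y_0(\sigma)=\nu'(\sigma)\alpha'_\sigma$.

Conversely, let $\nu'$ satisfy the stated conditions. Each $y_0(\sigma)=\nu(\sigma)\sum_{\lambda\in\Lambda_\sigma}u_\lambda$ is a nonzero element of $W$. It has a negative coordinate, which forces $\nu'(\sigma)>0$. Summing the equation over cells shows that $\nu'$ has mass one. Keep $K$ and set $\alpha'_\sigma=s_\sigma+y_0(\sigma)/\nu'(\sigma)\in\Delta(\cD)$. The new structure has the same transients and the same limit, hence the same data. It is regular, because its roots are unchanged and each $u_\lambda$ is only rescaled.
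\end{proof}

Sharp bounds on any counterfactual are thus the values of two linear programs. The remaining ambiguity disappears if the platform revises its algorithm. Suppose that from a known date $t^*$ onward, menus are updated by $\tilde K$ instead of $K$, both unknown. The dates up to $t^*$ and the dates from $t^*$ form two last-choice structures with the same population, which I call regimes.

\begin{corollary}[One change of algorithm]\label{cor:change}
For any population of deterministic types, any initial distributions, and almost every $(K,\tilde K)$, both regimes are regular. If each is observed at $2|\cS|(J-1)+1$ consecutive dates, then $\nu$ is point identified among all pairs of regular regimes with at most $|\cS|$ types.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:generic}(ii) to $K$, and then to $\tilde K$ with initial distributions $\pi_{t^*}(\cdot\mid\sigma)$. The equation $s_\sigma\tilde P_\sigma=s_\sigma$ is a nontrivial linear restriction on $\tilde K$, so almost every pair also has $\tilde s_\sigma\ne s_\sigma$ for all $\sigma$. Lemma~\ref{lem:unmix} and Theorem~\ref{thm:sharp} identify the stationary distributions and transients of both regimes. Date $t^*$ of the first regime is date $0$ of the second, so
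\[
\nu(\sigma)\,(s_\sigma-\tilde s_\sigma)=\tilde y_0(\sigma)-y_{t^*}(\sigma).
\]
This determines $\nu(\sigma)$.
\end{proof}

\subsection{A Necessary and Sufficient Condition}

With a single algorithm, point identification depends on how much the types disagree.

\begin{definition}[Crowded sets]
A nonempty set $\cC$ of deterministic types is \emph{crowded} if $|\cG(\cC)|<|\cC|+J-1$.
\end{definition}

One type uses $J$ cells, so a set is crowded when its further members add fewer than one new cell each on average.

\begin{theorem}[Exactly what is identified]\label{thm:count}
For almost every $K$, the following holds in every regular last-choice structure with rule $K$ and strictly positive initial distributions.
\begin{enumerate}
\item[(i)] For $\cR\subseteq\cS$, the share $\nu(\cR)$ is point identified if and only if every minimal crowded subset of $\cS$ is contained in $\cR$ or disjoint from $\cR$.
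\item[(ii)] The following are equivalent: $\Theta=\{\nu\}$; $\rs$ is point identified on $\cD$; $\cS$ has no crowded subset.
\end{enumerate}
\end{theorem}

The proof uses two lemmas. The first is a consequence of Hall's (1935) marriage theorem.\footnote{Hall's theorem: a finite family of finite sets has distinct representatives if and only if, for every $j$, any $j$ of the sets together contain at least $j$ elements.}

\begin{lemma}\label{lem:hall}
Suppose that $\cC$ has no crowded subset. For almost all vectors $x_\sigma\in\R^{\cG(\sigma)}$, $\sigma\in\cC$, and for each $\sigma$, the vectors $(x_{\sigma'})_{\sigma'\ne\sigma}$ are linearly independent after the coordinates in $\cG(\sigma)$ are deleted. Consequently, the $x_\sigma$ are linearly independent, and their span meets $\R^{\cG(\sigma)}$ only in the line through $x_\sigma$. The same holds for almost all probability vectors $x_\sigma$.
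\end{lemma}

\begin{proof}
For $\cC'\subseteq\cC\setminus\{\sigma\}$, we have $|\cG(\cC')\setminus\cG(\sigma)|=|\cG(\cC'\cup\{\sigma\})|-J\ge|\cC'|$. The sets $\cG(\sigma')\setminus\cG(\sigma)$ therefore have distinct representatives. The minor on these cells is a nonzero polynomial, as one sees by taking each $x_{\sigma'}$ to be the unit vector of its representative. This proves the first claim. A linear combination lying in $\R^{\cG(\sigma)}$ must then give zero weight to every $x_{\sigma'}$ with $\sigma'\neq\sigma$, which proves the second. Both properties are unaffected by rescaling the vectors, which proves the third.
\end{proof}

\begin{lemma}[after Crapo, 1985]\label{lem:crapo}
For almost every $K$ and every set $\cC$ of deterministic types, the vectors $(v_\sigma)_{\sigma\in\cC}$ are linearly independent if and only if $\cC$ has no crowded subset.
\end{lemma}

\begin{proof}
Let $U_K:\R^{\cG}\to W$ send the unit vector of $(A,a)$ to $K(\cdot\mid A,a)-\delta_A$. On $\R^{\cG(\sigma)}$ it acts as $P_\sigma-I$, so there it has rank $J-1$ and its kernel is spanned by $v_\sigma$. The vectors $(v_\sigma)_{\sigma\in\cC}$ thus lie in the kernel of $U_K$ on $\R^{\cG(\cC)}$, which has dimension $|\cG(\cC)|-(J-1)$. They are dependent if $\cC$ is crowded.

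Now let $\cC$ have no crowded subset. The maps $U_K$ form a nonempty open subset of the space of linear maps $U:\R^{\cG}\to W$. When $U$ has rank $J-1$ on $\R^{\cG(\sigma)}$, its kernel there is spanned by the vector of signed maximal minors, which is polynomial in $U$. It therefore suffices to find one linear map $U$ for which these kernels are linearly independent lines. Take nonzero $x_\sigma$ as in Lemma~\ref{lem:hall}, with span $V$. The image of each $\R^{\cG(\sigma)}$ in $\R^{\cG}/V$ has dimension $J-1=\dim W$. A generic linear map from $\R^{\cG}/V$ to $W$ is injective on all these images. Its composition with the quotient map has the lines through the $x_\sigma$ as its kernels, as required. There are finitely many sets $\cC$, so one null set serves for all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
\emph{For (i).} The inequalities of Theorem~\ref{thm:sharp} are strict at $\nu$. Hence $\nu(\cR)$ is identified exactly when $\beta(\cR)=\sum_{\sigma\in\cR}\beta_\sigma$ vanishes for every relation $\sum_{\sigma\in\cS}\beta_\sigma v_\sigma=0$. The space of relations is spanned by those supported on minimal dependent sets. By Lemma~\ref{lem:crapo}, these are the minimal crowded sets. The coefficients of a relation sum to zero, because each $v_\sigma$ has mass one. This proves sufficiency.

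For necessity, let $\cC$ be a minimal crowded set that meets both $\cR$ and its complement. Its relation $\beta$ is unique up to scale. We have $\beta(\cR)\ne0$ exactly when the vectors $(v_\sigma,\1\{\sigma\in\cR\})$, $\sigma\in\cC$, are linearly independent. Their entries are rational functions of $K$, so independence at one $K$ implies independence at almost every $K$.

Start from a rule $K$ satisfying Lemma~\ref{lem:crapo}, and introduce learning rates $\theta\in(0,1)^{\cG}$ as in \eqref{eq:rates}. The stationary vectors become
\begin{equation}\label{eq:rescale}
v^\theta_\sigma(g)=\frac{v_\sigma(g)}{\theta(g)\,c_\sigma},\qquad c_\sigma=\sum_{g\in\cG}\frac{v_\sigma(g)}{\theta(g)} .
\end{equation}
Their relation has coefficients $\beta^\theta_\sigma=\beta_\sigma c_\sigma$, so
\begin{equation}\label{eq:betaR}
\beta^\theta(\cR)=\sum_{g\in\cG}\frac1{\theta(g)}\sum_{\sigma\in\cR\cap\cC}\beta_\sigma v_\sigma(g).
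\end{equation}
The vector $\sum_{\sigma\in\cR\cap\cC}\beta_\sigma v_\sigma$ is nonzero, because $\cR\cap\cC$ is a nonempty proper subset of a minimal dependent set. Thus $\beta^\theta(\cR)\ne0$ for some $\theta$. There are finitely many pairs $(\cC,\cR)$, and (i) follows.

\emph{For (ii).} If $\cS$ has no crowded subset, (i) identifies every share, and hence $\rs$. Otherwise take a minimal crowded subset. It has at least two members, so some cell $(A,a)$ is used by some but not all of them. By (i), applied to the types that use this cell, $\rs(a\mid A)$ is not identified.
\end{proof}

Any support on which an RCT identifies the shares, such as a single-crossing one, has no crowded subset. Indeed, its types are linearly independent as vectors. Those in $\cC$ lie in the subspace of $\R^{\cG(\cC)}$ where all menus have equal totals, and this subspace has dimension $|\cG(\cC)|-(J-1)$. By contrast, suppose that all menus occur and $n\ge4$. The set of all rational types is then crowded, since $n!>(n-2)2^{n-1}+2=|\cG|-J+1$.

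\subsection{Comparison with Variation across Markets}

The same condition settles the static problem without outcome-based steering. Let the analyst know a set $\cS$ of deterministic types. Markets $m=1,\dots,M$ have populations $\nu_m\in\Delta(\cS)$ and share an arbitrary steering rule $\pi(\cdot\mid\sigma)\in\Delta(\cD)$. In this subsection put $v_\sigma(A,a)=\pi(A\mid\sigma)\sigma(a\mid A)$, so that the data are $d_m=\sum_\sigma\nu_m(\sigma)v_\sigma$.

\begin{theorem}[Arbitrary common steering]\label{thm:markets}
For almost every steering rule:
\begin{enumerate}
\item[(i)] if $\cS$ has no crowded subset and the matrix $[\nu_m(\sigma)]$ has rank $|\cS|$, then $\pi$ and all $\nu_m$ are point identified;
\item[(ii)] if $\cS$ has a crowded subset, then for any $M$ and any populations with support $\cS$, the counterfactual rule $\rs_m$ is not point identified in any market.
\end{enumerate}
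\end{theorem}

\begin{proof}
\emph{For (i).} By Lemma~\ref{lem:hall} and the rank condition, the data span the $|\cS|$-dimensional space $V$ generated by the $v_\sigma$. The $|\cS|$ vectors $v'_\sigma$ of a rival span a space containing $V$, so they lie in $V$. Each is a probability vector in $\R^{\cG(\sigma)}$, so Lemma~\ref{lem:hall} gives $v'_\sigma=v_\sigma$. Linear independence then determines each $\nu_m$.

\emph{For (ii).} Take a minimal crowded set $\cC$ and $\sigma_0\in\cC$, and put $\cC'=\cC\setminus\{\sigma_0\}$. Choose $(A,a)\in\cG(\cC')\setminus\cG(\sigma_0)$, and let $\cR$ be the set of types that use this cell. Delete the coordinates in $\cG(\sigma_0)$ from the vectors $(v_\sigma)_{\sigma\in\cC'}$. The truncated vectors are dependent, since they occupy $|\cG(\cC)|-J<|\cC'|$ coordinates. Every proper subfamily is independent by Lemma~\ref{lem:hall}. So they have one relation $(\beta_\sigma)_{\sigma\in\cC'}$ up to scale, and its coefficients are all nonzero.

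The untruncated vectors $(v_\sigma)_{\sigma\in\cC'}$ are independent, again by Lemma~\ref{lem:hall}, so $\sum_{\sigma\in\cR\cap\cC'}\beta_\sigma v_\sigma\ne0$. The rescaling \eqref{eq:rescale} turns one steering rule into another, and \eqref{eq:betaR} shows that $\beta(\cR)\ne0$ for some steering rule. As in the previous proof, this is a condition of linear independence, so it holds for almost every steering rule.

Set $\beta_{\sigma_0}=-\sum_{\sigma\in\cC'}\beta_\sigma$ and $\beta=0$ outside $\cC$. Then $w=\sum_\sigma\beta_\sigma v_\sigma$ lies in $\R^{\cG(\sigma_0)}$ and sums to zero. For small $\varepsilon>0$, replace $v_{\sigma_0}$ by $v_{\sigma_0}+\varepsilon w$, and replace $\nu_m$ by
\[
\nu'_m=\nu_m-\eta_m\beta,\qquad \eta_m=\frac{\varepsilon\,\nu_m(\sigma_0)}{1+\varepsilon\beta_{\sigma_0}} .
\]
These remain probability vectors, since almost every steering rule is strictly positive. We have $\varepsilon\nu'_m(\sigma_0)=\eta_m$, so $d'_m=d_m-\eta_mw+\eta_mw=d_m$. Yet $\rs_m(a\mid A)$ changes by $-\eta_m\beta(\cR)\ne0$ in every market.
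\end{proof}

\section{Concluding Remarks}

A recommender that responds to choices biases each cross-section, but it also gives each type its own rates of adjustment. These rates separate the types. A cold start then fixes their shares, and for last-choice recommenders a change of algorithm does the same. With unrestricted preferences, neither aggregate experimental data nor variation across markets achieves this.

The results have limits. They concern a fixed cohort with stable types and a recommender with finite memory. Theorem~\ref{thm:main} does not exclude rivals that are both larger than the true structure and not separated. The results also treat frequencies as exactly known. Recovering exponentials is ill-conditioned when roots are close or transients have decayed, so estimation will be most promising with few types and data collected soon after a launch or revision. Finite-sample guarantees and recommenders with unbounded memory remain open.

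\appendix
\section{Worked Identification in the Streaming Example}\label{app:example}

Example~\ref{ex:main} has four types and two states, so $q=4$. Any nine consecutive days determine the expansion \eqref{eq:example} among structures of size at most four.

\subsection{Shares from Theorem~\ref{thm:main}}

By \eqref{eq:w}, the cells in which a root appears name its type. The mass of that type on menu $B$ is zero on day $0$. On day $t$ it is therefore $\omega(1-\lambda^t)$, where the amplitude $\omega$ is read from \eqref{eq:example}. Table~\ref{tab:example} lists these quantities.

\begin{table}[ht]
\centering
\begin{tabular}{cccccc}
\toprule
Type & Root $\lambda$ & Amplitude $\omega$ & Mass on $B$, day 1 & Share $\nu$ & $s_\sigma(B)=\omega/\nu$\\
\midrule
$11$ & $0.8$ & $0.05$ & $0.010$ & $0.10$ & $1/2$\\
$12$ & $0.3$ & $0.05$ & $0.035$ & $0.35$ & $1/7$\\
$21$ & $0.6$ & $0.30$ & $0.120$ & $0.40$ & $3/4$\\
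$22$ & $0.1$ & $0.05$ & $0.045$ & $0.15$ & $1/3$\\
\bottomrule
\end{tabular}
\caption{From the time series to the population.}
\label{tab:example}
\end{table}

After day $0$ the recommender cannot tell types $11$ and $12$ apart, so it moves the same fraction of each to $B$. Their shares thus stand in the ratio $0.010:0.035$, and they add up to $d_0(A,a_1)=0.45$. This gives $0.10$ and $0.35$. Dividing $d_0(A,a_2)=0.55$ in the ratio $0.120:0.045$ gives $0.40$ and $0.15$. In particular, $\rs(b_1\mid B)=0.5$.

\subsection{Bounds from Theorem~\ref{thm:sharp}}

Now let the sample start on day $1$, with nothing assumed about earlier days. The four types use four cells and form a crowded set. Their relation is $\beta=(12,-7,-8,3)$, so $\Theta$ consists of populations $\nu+\eta\beta$. The implied day-$1$ masses of the four types on $(A,B)$ are
\begin{gather*}
(0.09+6\eta,\ 0.01+6\eta),\qquad(0.315-6\eta,\ 0.035-\eta),\\
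(0.28-2\eta,\ 0.12-6\eta),\qquad(0.105+2\eta,\ 0.045+\eta).
\end{gather*}
They are nonnegative exactly when $-1/600\le\eta\le1/50$. The sharp bounds are therefore
\[
\rs(b_1\mid B)=\tfrac12+4\eta\in\big[\tfrac{37}{75},\tfrac{29}{50}\big]\approx[0.49,\,0.58].
\]
For comparison, the bounds of Wang (2026), which assume nothing about assignment, are $[d_t(B,b_1),\,1-d_t(B,b_2)]$ on day $t$. Their intersection over all days is $[0.35,\,0.90]$.

\end{document}
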